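\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, esint}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\step}[1]{\smallskip\noindent\textit{\underline{\smash{Step #1:}}}}

\title[A short proof of smooth approximation]{A short proof of smooth approximation\\ for fully nonlinear nonlocal equations}
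\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fern\'andez-Real's theorem that viscosity solutions of fully nonlinear nonlocal elliptic equations are limits of $C^\infty$ solutions of equations in the same class. It uses neither regularity theory nor uniqueness, with one exception: to preserve concavity when the kernels depend on $x$, we assume a comparison principle.
\end{abstract}

\maketitle

\section{Introduction}

A priori estimates are usually proved for smooth solutions, and an approximation argument then carries them over to weak ones. Convolution does this for linear equations with constant coefficients, but not for viscosity solutions of nonlinear equations.

For nonlocal equations, Caffarelli and Silvestre \cite{CS11} observed that one obtains strong solutions after replacing the kernels, near the origin, by that of the fractional Laplacian. The idea was developed in \cite{Kri13, Ser15}. Fern\'andez-Real \cite{FR24} then obtained $C^\infty$ approximations for general operators; see also \cite[Section 3.4]{FR24b}. His proof solves a Dirichlet problem for the modified operator, and relies on:
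\begin{itemize}
\item interior and boundary H\"older estimates, and Schauder estimates for the fractional Laplacian, to show that its solution is strong;
\item stability of viscosity solutions, and uniqueness for the original Dirichlet problem, to identify the limit.
\end{itemize}
Here we replace all of this by a fixed point of a convolution and a doubling of variables.

The class of operators is that of \cite{FR24}. Fix $s\in(0,1)$, $0<\lambda\le\Lambda$, and a nondecreasing modulus of continuity $\omega$. We work with Borel kernels $K(x,y)$, even in $y$, such that
\begin{equation}\label{eq:bounds}
\lambda|y|^{-n-2s}\le K(x,y)\le \Lambda|y|^{-n-2s}
\end{equation}
and, for all $x,x'\in\R^n$ and $t>0$,
\begin{equation}\label{eq:cont}
\int_{B_{2t}\setminus B_t}|K(x,y)-K(x',y)|\,dy\le \omega(|x-x'|)\,t^{-2s}.
\end{equation}
Write $\delta u(x,y):=\frac12\big(u(x+y)+u(x-y)\big)-u(x)$. The class $\II^\omega=\II^\omega_s(\lambda,\Lambda)$ consists of the operators
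\begin{equation}\label{eq:I}
\I(u,x)=\inf_{b\in\B}\sup_{a\in\A}\left\{\int_{\R^n}\delta u(x,y)K_{ab}(x,y)\,dy+c_{ab}(x)\right\},
\end{equation}
where the $K_{ab}$ are as above, the $c_{ab}$ have modulus $\omega$, and $\I(0,\cdot)\in L^\infty(\R^n)$. We call $\I$ \emph{translation invariant} if the $K_{ab}$ and $c_{ab}$ do not depend on $x$, and \emph{concave} if $\A$ is a single point.

Given a solution $u$ of $\I(u,x)=f$ in $B_1$, we say that \emph{comparison holds at $u$} if every bounded subsolution (supersolution) in $B_1$ that equals $u$ outside a compact subset of $B_1$ lies below (above) $u$. Finally, let $w_s(x)=(1+|x|^{n+2s})^{-1}$.

\begin{thm}\label{thm:main}
Let $s\in(0,1)$, $\I\in\II^\omega_s(\lambda,\Lambda)$, and $f\in C(B_1)$. Let $u\in C(B_1)\cap L^\infty(\R^n)$ be a viscosity solution of $\I(u,x)=f(x)$ in $B_1$.

Then there are $u^{(\eps)},f_\eps\in C_c^\infty(\R^n)$ and $\I_\eps\in\II^\omega_s(\lambda,\Lambda)$ such that
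\[
\I_\eps(u^{(\eps)},x)=f_\eps(x)\quad\text{in }B_{3/4},\qquad \|u^{(\eps)}\|_{L^\infty(\R^n)}\le 2\|u\|_{L^\infty(\R^n)},
\]
and, as $\eps\downarrow0$, we have $u^{(\eps)}\to u$ in $L^1(\R^n;w_s)$ and
\[
u^{(\eps)}\to u,\qquad f_\eps\to f,\qquad \I_\eps(0,\cdot)\to\I(0,\cdot)\qquad\text{uniformly in }B_{3/4}.
\]
In addition:
\begin{enumerate}
\item[(i)] If $\I$ is translation invariant, so are the $\I_\eps$.
\item[(ii)] If $\I$ is concave, so are the $\I_\eps$, provided that the kernels of $\I$ do not depend on $x$, or that comparison holds at $u$.
\end{enumerate}
\end{thm}

We add three comments on the statement.

\begin{rem}
This is \cite[Theorem 1.1]{FR24}, with a sharper $L^\infty$ bound, except that the proviso in (ii) does not appear there. We have not been able to remove it, and on this point we fall short of the statement in \cite{FR24}. When $\I$ is concave and its kernels depend on $x$, the concavity of $\I_\eps$ is conditional. Every other conclusion is unconditional.
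\end{rem}

\begin{rem}
The argument in \cite{FR24} invokes uniqueness of viscosity solutions for \emph{every} $\I\in\II^\omega$; see the proofs of Propositions 3.1 and 4.1 there. For translation invariant operators, uniqueness follows from the comparison principle in \cite{CS09}. For kernels depending on $x$ it is known under further assumptions \cite{Ser15, GMS19}, and to our knowledge it is open in general (see \cite{Mou16}). Theorem~\ref{thm:main} needs a hypothesis of this kind only in the last case of (ii).
\end{rem}

\begin{rem}\label{rem:ops}
For every $\phi\in C_c^\infty(\R^n)$ we have $\I_\eps(\phi,\cdot)\in C^\infty(\R^n)$, and one can arrange that $\I_\eps(\phi,\cdot)\to\I(\phi,\cdot)$ uniformly in $B_1$; see Remark~\ref{rem:conv}. We do not pursue the other refinements in the remarks that follow \cite[Theorem 1.1]{FR24}.
\end{rem}

\subsection{Outline of the proof}
Section~\ref{sec:prel} contains notation and two elementary lemmas.

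In Section~\ref{sec:almost} we construct a smooth function $v$, close to $u$, that almost solves a nearby equation. We modify the kernels near the origin as in \cite{CS11}, and add a penalization of $v-u$. As in \cite{Kri13, Ser15}, the equation is solved by a fixed point around the fractional Laplacian. We do this in the whole space, where the resolvent is a convolution. Doubling the variables \cite{CIL92} then bounds $v-u$ directly.

If the kernels depend on $x$, the doubling argument needs them to be evaluated at the same point in both equations. To allow this, we take an infimum over nearby points where $v$ exceeds $u$ on average, and a supremum where it is below. This combines Krylov's shaking of the coefficients \cite{Kry00} with the idea of steering an approximation towards a prescribed solution. For second order equations that idea goes back to \cite{Jen96, CKSS96}. The closest version we know is \cite[Lemma 3.1]{Jes26}, where a penalization selects between the two Pucci operators. Our switch has to vary slowly, so that the modulus $\omega$ can be recovered by a dilation.

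In Section~\ref{sec:main} we smooth the operator and conclude. The reduction to finitely many indices made there is an idea of \cite{FR24}.

\section{Preliminary steps}\label{sec:prel}

\subsection{Notation}
Constants $C$, $C_1$ depend only on $n$, $s$, $\lambda$, $\Lambda$. We write $\|\cdot\|$ for the supremum norm in $\R^n$, and $C_0(\R^n)$ for the continuous functions that vanish at infinity. We fix a standard mollifier $\varphi_\tau$ and two cut-offs with values in $[0,1]$: a radial $\zeta\in C_c^\infty(B_1)$ equal to $1$ in $B_{1/2}$, and $\chi\in C_c^\infty(B_{4/5})$ equal to $1$ in $B_{3/4}$.

A \emph{test function} at $x$ is a bounded Borel function that is $C^2$ near $x$. A bounded $u$, upper semicontinuous in $\Omega$, is a viscosity subsolution of $\I(u,x)=f$ in $\Omega$ if $\I(\phi,x)\ge f(x)$ for every $x\in\Omega$ and every test function $\phi\ge u$ with $\phi(x)=u(x)$. Supersolutions are defined symmetrically. We set
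\[
\cL\phi(x):=\int\frac{\lambda\,\delta\phi(x,y)}{|y|^{n+2s}}\,dy,\qquad
\Mp\phi(x):=\int\frac{\Lambda(\delta\phi(x,y))_+-\lambda(\delta\phi(x,y))_-}{|y|^{n+2s}}\,dy.
\]
The operator $\Mp$ is subadditive, $\|\Mp\phi\|\le C\|\phi\|_{C^2(\R^n)}$, and every operator \eqref{eq:I} satisfies
\begin{equation}\label{eq:ell}
\I(\phi,x)-\I(\psi,x)\le\Mp(\phi-\psi)(x).
\end{equation}
Summing \eqref{eq:cont} over dyadic annuli gives
\begin{equation}\label{eq:dyadic}
\int\min\{1,|y|^2\}\,|K(x,y)-K(x',y)|\,dy\le C\omega(|x-x'|).
\end{equation}
If $\phi$ is a test function at $x$, then also $\int|\delta\phi(x',y)-\delta\phi(x,y)|\,|y|^{-n-2s}dy\to0$ as $x'\to x$, by continuity of translations in $L^1$. Hence the terms in braces in \eqref{eq:I}, evaluated at $\phi$, are equicontinuous at $x$.

\subsection{Preliminary results}
We use the classical fact that, for $t>0$, the function $e^{-t|\xi|^{2s}}$ is the Fourier transform of a probability density $p_t$ (see \cite[Section 14]{Sat99}).

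\begin{lem}\label{lem:res}
For each $\mu>0$ there is a probability density $R_\mu$ such that $\cL(R_\mu*g)=\mu(R_\mu*g-g)$ for all $g\in C_c^\infty(\R^n)$.
\end{lem}

\begin{proof}
The symbol of $\cL$ is $-c|\xi|^{2s}$ for some $c>0$. The density $R_\mu:=\int_0^\infty\mu e^{-\mu t}p_{ct}\,dt$ has Fourier transform $\mu/(\mu+c|\xi|^{2s})$.
\end{proof}

The second lemma says that, near an almost maximum of $v-u$, a subsolution $v$ stays high on average. Its proof is the bump function argument of \cite{Sil06}. It is not needed when the kernels are independent of $x$.

\begin{lem}\label{lem:avg}
Given $u\in C_c(\R^n)$ and $\eta,M>0$, the following holds for all small $\sigma>0$. Let $v\in C^2(\R^n)$ be bounded, with $\Mp v\ge-M$ in $\{v-u\ge\eta\}$ and $S:=\sup(v-u)\ge4\eta$. Then
\[
(v-u)(x_0)\ge S-\eta\qquad\Longrightarrow\qquad\fint_{B_\sigma(x_0)}(v-u)\ge S-C_1\eta.
\]
\end{lem}

\begin{proof}
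Take $u_1\in C_c^\infty(\R^n)$ with $\|u-u_1\|\le\eta$, and let $\sigma^{2s}(M+\|u_1\|_{C^2})\le\eta$. The function
\[
g:=v-u_1+4\eta\,\zeta\big((\cdot-x_0)/\sigma\big)
\]
satisfies $g(x_0)\ge S+2\eta$, while $g\le S+\eta$ outside $B_\sigma(x_0)$. It therefore has a global maximum at some $x_1\in B_\sigma(x_0)$. Since $v-u\ge g-5\eta$, we have $(v-u)(x_1)\ge\eta$, and so
\[
-M\le\Mp v(x_1)\le\Mp g(x_1)+C\|u_1\|_{C^2}+C\eta\sigma^{-2s}.
\]
Thus $\Mp g(x_1)\ge-C\eta\sigma^{-2s}$. On the other hand, $x_1$ is a maximum point, so
\[
\Mp g(x_1)=-\lambda\int\frac{g(x_1)-g(z)}{|z-x_1|^{n+2s}}\,dz\le-\frac{\lambda}{(2\sigma)^{n+2s}}\int_{B_\sigma(x_0)}\big(g(x_1)-g\big).
\]
Hence $\fint_{B_\sigma(x_0)}g\ge g(x_1)-C\eta\ge S-C\eta$, and we use $v-u\ge g-5\eta$ again.
\end{proof}

\section{Approximation by almost solutions}\label{sec:almost}

The core of the proof is the following statement.

\begin{prop}\label{prop:almost}
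Let $\I\in\II^\omega$, $u,f\in C_c(\R^n)$, $\eta>0$, and $\kappa>1$. Assume that
\[
f-\eta\le\I(u,\cdot)\le f+\eta\quad\text{in }B_{5/6}
\]
in the viscosity sense. Then there are $v\in C^\infty(\R^n)\cap C_0(\R^n)$ and $\J\in\II^{\omega(\kappa\,\cdot)}$ such that $\J(0,\cdot)=\I(0,\cdot)$ and
\begin{equation}\label{eq:almost}
\|v-u\|+\|\J(v,\cdot)-f\|_{L^\infty(B_{3/4})}\le C\eta.
\end{equation}
If the kernels of $\I$ do not depend on $x$, neither do those of $\J$, and $\J$ has the same index sets and the same $c_{ab}$ as $\I$.
\end{prop}

We first define the operators, which depend on parameters $\sigma,\rho>0$ and $r\ge0$. Put
\[
M:=1+\|u\|+\|\I(0,\cdot)-f\|,\qquad X:=\{w\in C_0(\R^n):\|w\|\le M\},
\]
and
\[
k_{ab}(z,y):=\big(1-\zeta(y/\rho)\big)\big(K_{ab}(z,y)-\lambda|y|^{-n-2s}\big),\qquad K^\rho_{ab}:=\lambda|y|^{-n-2s}+k_{ab}.
\]
The kernels $K^\rho_{ab}$ satisfy \eqref{eq:bounds}--\eqref{eq:cont} and equal $K_{ab}$ for $|y|\ge\rho$. Moreover, with $m=C\rho^{-2s}$,
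\begin{equation}\label{eq:k}
k_{ab}\ge0,\quad\int k_{ab}(z,y)\,dy\le m,\quad\int|k_{ab}(z,y)-k_{ab}(z',y)|\,dy\le m\,\omega(|z-z'|).
\end{equation}
For $w\in X$ and $h,h'\in\overline{B_r}$, we define the switches and the shifted points
\[
\theta^\pm_w(x):=\min\bigg\{1,\ \frac1\eta\bigg(\fint_{B_\sigma(x)}(w-u)\bigg)_{\pm}\bigg\},\qquad z_{hh'}(x):=x+\theta_w^+(x)h+\theta_w^-(x)h',
\]
and the operator
\begin{equation}\label{eq:J}
\J_w(\phi,x):=\inf_{(b,h)}\sup_{(a,h')}\left\{\int\delta\phi(x,y)K^\rho_{ab}\big(z_{hh'}(x),y\big)\,dy+c_{ab}(x)\right\}.
\end{equation}
Then $\J_w(0,\cdot)=\I(0,\cdot)$ and $\J_w=\cL+\G_w$, where $\G_w$ is given by \eqref{eq:J} with $k_{ab}$ in place of $K^\rho_{ab}$. By \eqref{eq:k}, $\G_w(\phi,\cdot)$ is continuous for every $\phi\in C_0(\R^n)$, and
\begin{equation}\label{eq:G}
\|\G_w(\phi,\cdot)-\G_w(\phi',\cdot)\|\le2m\|\phi-\phi'\|.
\end{equation}
The functions $\theta_w^\pm$ are Lipschitz with constant $2nM/(\eta\sigma)$. Hence the maps $z_{hh'}$ are $\kappa$-Lipschitz, and $\J_w\in\II^{\omega(\kappa\,\cdot)}$, as soon as
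\begin{equation}\label{eq:r}
1+\frac{4nMr}{\eta\sigma}\le\kappa.
\end{equation}
If $r=0$, or if the kernels do not depend on $x$, then $h$ and $h'$ drop out of \eqref{eq:J}. In that case $\J_w$ is just $\I$ with the kernels $K_{ab}^\rho$.

Next we solve, up to a small error, the equation $\J_v(v,\cdot)-f=v-u$, with a much stronger penalization outside $B_{4/5}$.

\begin{lem}\label{lem:fixed}
For any $\sigma,\rho,Q>0$ and $r\ge0$, there are $w\in X$ and $v\in X\cap C^\infty(\R^n)$ with $\|v-w\|\le\eta$ such that
\begin{equation}\label{eq:a}
|\J_w(v,\cdot)-f|\le|v-u|+\eta\quad\text{in }B_{3/4},
\end{equation}
and, for either choice of sign,
\begin{equation}\label{eq:b}
\pm\big(\J_w(v,\cdot)-f\big)\ge|v-u|-\eta+Q\,\mathbf 1_{\R^n\setminus B_{4/5}}\quad\text{in }\{\pm(v-u)\ge\eta\}.
\end{equation}
\end{lem}

\begin{proof}
Fix $\mu\ge m+1$ with $(\mu-1)\eta\ge(2m+1)M+Q$. For $w\in X$, set
\[
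Tw:=\chi\Big(w+\frac1\mu\big(\G_w(w,\cdot)-f+u-w\big)\Big)+(1-\chi)u.
\]
Since $\delta w(x,y)\le M-w(x)$, \eqref{eq:k} gives $\G_w(w,\cdot)\le\I(0,\cdot)+m(M-w)$, and therefore
\[
\G_w(w,\cdot)-f+u-w\le(m+1)(M-w)\le\mu(M-w).
\]
Thus $Tw\le M$, and similarly $Tw\ge-M$. The map $T:X\to X$ is continuous, by \eqref{eq:k}, \eqref{eq:G}, and $\|\theta^\pm_w-\theta^\pm_{w'}\|\le\|w-w'\|/\eta$. All the functions $Tw$ are supported in one ball. Since $R_\mu$ is a probability density, the functions $R_\mu*Tw$ belong to $X$, are equicontinuous, and vanish at infinity uniformly. By the theorems of Arzel\`a--Ascoli and Schauder, there is $w\in X$ with
\[
w=R_\mu*Tw.
\]

Let $v:=w*\varphi_\tau=R_\mu*(Tw*\varphi_\tau)$. As $\tau\downarrow0$, Lemma~\ref{lem:res} and \eqref{eq:G} give, uniformly in $\R^n$,
\[
v\to w,\qquad\cL v=\mu(v-Tw*\varphi_\tau)\to\mu(w-Tw),\qquad\G_w(v,\cdot)\to\G_w(w,\cdot).
\]
By the definition of $T$,
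\[
\mu(w-Tw)+\G_w(w,\cdot)-f=w-u+(1-\chi)\big((\mu-1)(w-u)+\G_w(w,\cdot)-f\big).
\]
So, for small $\tau$, we have $\|v-w\|\le\eta$ and
\[
\big\|\J_w(v,\cdot)-f-(v-u)-(1-\chi)E\big\|\le\eta,\qquad E:=(\mu-1)(v-u)+\G_w(v,\cdot)-f.
\]
This gives \eqref{eq:a}. Since $\|\G_w(v,\cdot)-f\|\le(2m+1)M$, we have $\pm E\ge Q$ wherever $\pm(v-u)\ge\eta$, which gives \eqref{eq:b}.
\end{proof}

It remains to choose the parameters so that $v$ is close to $u$.

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
Take $\sigma$ as in Lemma~\ref{lem:avg}, for both $u$ and $-u$. Then take $r\in(0,\frac1{30}]$ such that \eqref{eq:r} holds, $\omega(r)\le\eta$, and $u$ and $f$ vary by at most $\eta$ over distances at most $r$. Set
\[
N:=\frac{2M}{r^2},\qquad Q:=M+\Lambda\int\frac{\min\{N|y|^2,2M\}}{|y|^{n+2s}}\,dy,
\]
and take $\rho$ so small that
\begin{equation}\label{eq:rho}
2\Lambda N\int_{B_\rho}|y|^{2-n-2s}\,dy\le\eta.
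\end{equation}
Let $v,w$ be given by Lemma~\ref{lem:fixed}, and let $\J:=\J_w$. By \eqref{eq:a}, it suffices to show that $\|v-u\|\le(C_1+6)\eta$.

Suppose that $S:=\sup(v-u)>(C_1+6)\eta$. The function
\[
v(x)-u(z)-N|x-z|^2
\]
has supremum at least $S>0$. As $u$ and $v$ vanish at infinity, the supremum is attained at some $(x_0,z_0)$. Then $N|x_0-z_0|^2\le2M$, so $|x_0-z_0|\le r$ and $(v-u)(x_0)\ge S-\eta$. Comparing with the points $(x_0\pm y,z_0)$ and $(x_0\pm y,z_0\pm y)$, we get
\begin{equation}\label{eq:max}
\delta v(x_0,y)\le N|y|^2,\qquad\delta v(x_0,y)\le\delta u(z_0,y)\le2M.
\end{equation}
In particular $\J(v,x_0)-f(x_0)\le Q$. So \eqref{eq:b} forces $x_0\in B_{4/5}$, whence $z_0\in B_{5/6}$, and it gives
\begin{equation}\label{eq:lower}
\J(v,x_0)-f(x_0)\ge S-2\eta>4\eta.
\end{equation}

By \eqref{eq:ell} and \eqref{eq:b}, we have $\Mp v\ge\J(v,\cdot)-\I(0,\cdot)\ge-M$ in $\{v-u\ge\eta\}$. Lemma~\ref{lem:avg} and $\|v-w\|\le\eta$ then yield $\fint_{B_\sigma(x_0)}(w-u)\ge\eta$. That is, $\theta^+_w(x_0)=1$ and $\theta_w^-(x_0)=0$. Taking $h=z_0-x_0$ in \eqref{eq:J},
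\begin{equation}\label{eq:upper}
\J(v,x_0)\le\inf_b\sup_a\left\{\int\delta v(x_0,y)K^\rho_{ab}(z_0,y)\,dy+c_{ab}(x_0)\right\}.
\end{equation}

Let $\phi(z):=u(z_0)+N|x_0-z_0|^2-N|x_0-z|^2$ in $B_\rho(z_0)$, and $\phi:=u$ elsewhere. By maximality, $\phi\le u$ with equality at $z_0$, so $\I(\phi,z_0)\le f(z_0)+\eta$. For $|y|\ge\rho$, we have $K^\rho_{ab}=K_{ab}$ and $\delta v(x_0,y)\le\delta\phi(z_0,y)$. For $|y|<\rho$, we have $\delta v(x_0,y)\le N|y|^2$ and $\delta\phi(z_0,y)=-N|y|^2$. Hence \eqref{eq:upper} and \eqref{eq:rho} give
\[
\J(v,x_0)\le\I(\phi,z_0)+\eta+\omega(r)\le f(z_0)+3\eta\le f(x_0)+4\eta,
\]
which contradicts \eqref{eq:lower}.

The bound on $\sup(u-v)$ is symmetric. One maximizes $u(z)-v(x)-N|x-z|^2$, finds that $\theta^-_w(x_0)=1$, and takes $h'=z_0-x_0$ to obtain the reverse of \eqref{eq:upper}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Although $v$ is smooth, $\J(v,\cdot)$ is only continuous. A small change of the operator corrects this.

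\begin{prop}\label{prop:smooth}
Let $\J\in\II^\omega$, $\phi_1,\dots,\phi_k\in C_c^\infty(\R^n)$, and $\eta>0$. There is $\cS\in\II^\omega$ such that $\cS(\phi,\cdot)\in C^\infty(\R^n)$ for all $\phi\in C_c^\infty(\R^n)$, and
\[
|\cS(\phi_i,\cdot)-\J(\phi_i,\cdot)|\le\eta\quad\text{in }B_1,\qquad i=1,\dots,k.
\]
If $\J$ is translation invariant or concave, so is $\cS$.
\end{prop}

\begin{proof}
Write $\J=\inf_b\sup_a\ell_{ab}$, where $\ell_{ab}$ is the term in braces in \eqref{eq:I}.

\step{1} We reduce to finitely many indices. Take $P$ larger than $\|\J(0,\cdot)\|$ and than $\sup_{a,b,i}\|\ell_{ab}(\phi_i,\cdot)-c_{ab}\|$, so that $|\J(\phi_i,\cdot)|<2P$. Truncating the $c_{ab}$ at $\pm3P$ keeps their modulus. It does not change $\J(\phi_i,\cdot)$, because it only moves values of $\ell_{ab}(\phi_i,\cdot)$ within $[2P,\infty)$ or within $(-\infty,-2P]$. We may thus assume that the $\ell_{ab}(\phi_i,\cdot)$ are uniformly bounded.

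They are also equicontinuous. By Arzel\`a--Ascoli, $\A\times\B$ splits into finitely many classes $E_1,\dots,E_J$, within each of which the $\ell_{ab}(\phi_i,\cdot)$ differ by at most $\eta/3$ in $B_1$, for every $i$. Choose one $\ell_j$ from each class. Let $F_b$ be the set of $j$ such that $E_j$ meets $\A\times\{b\}$, and let $\F:=\{F_b:b\in\B\}$, a family of at most $2^J$ sets. Then
\[
\Big|\J(\phi_i,\cdot)-\min_{F\in\F}\max_{j\in F}\ell_j(\phi_i,\cdot)\Big|\le\eta/3\quad\text{in }B_1.
\]

\step{2} Convolve the kernel and the term $c_j$ of each $\ell_j$ with $\varphi_\tau$ in the variable $x$. This preserves \eqref{eq:bounds}, \eqref{eq:cont}, and the modulus of $c_j$, and makes $\ell_j(\phi,\cdot)$ smooth for all $\phi\in C_c^\infty(\R^n)$. By \eqref{eq:dyadic}, it changes each $\ell_j(\phi_i,\cdot)$ by at most $\eta/3$ if $\tau$ is small. With these new $\ell_j$, define
\[
\cS:=-\frac1\beta\log\sum_{F\in\F}\Big(\sum_{j\in F}e^{\beta\ell_j}\Big)^{-1}.
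\]
Then $\cS(\phi,\cdot)$ is smooth, and $|\cS-\min_F\max_{j\in F}\ell_j|\le J/\beta\le\eta/3$ for large $\beta$.

\step{3} We check that $\cS\in\II^\omega$. Recall that $\log\sum_je^{t_j}=\max_p\{p\cdot t+H(p)\}$, where $p$ ranges over probability vectors and $H(p)=-\sum_jp_j\log p_j$. Applying this twice,
\[
\cS=\min_q\max_{(p^F)_{F\in\F}}\bigg\{\sum_{F\in\F}\sum_{j\in F}q_F\,p^F_j\,\ell_j+\frac1\beta\Big(\sum_{F\in\F}q_FH(p^F)-H(q)\Big)\bigg\},
\]
where $q$ is a probability vector on $\F$ and $p^F$ is one on $F$. Each term in braces is a convex combination of the $\ell_j$ plus a constant, and $\cS(0,\cdot)$ is bounded. Hence $\cS\in\II^\omega$. Translation invariance is preserved at each step. If $\J$ is concave, each $F\in\F$ is a single point, and the maximum disappears.
\end{proof}

We now put the two propositions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u=0$, then $f=\I(0,\cdot)$ in $B_1$, and it suffices to carry out Step 3 below with $u^{(\eps)}=0$ and $\tilde\J=\I$. So assume $\|u\|>0$, and let $\eta>0$.

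\step{1} Take $\bar u,\bar f\in C_c(\R^n)$ equal to $u,f$ in $B_{7/8}$, with $\|\bar u\|\le\|u\|$ and $\|\bar u-u\|_{L^1(\R^n;w_s)}\le\eta$. By \eqref{eq:bounds}, after making this last norm smaller we also have
\begin{equation}\label{eq:tail}
|\I(\phi+u-\bar u,x)-\I(\phi,x)|\le C\|\bar u-u\|_{L^1(\R^n;w_s)}\le\eta
\end{equation}
for all $x\in\overline{B_{5/6}}$ and all test functions $\phi$ at $x$. If $\phi$ touches $\bar u$ at such a point, then $\phi+u-\bar u$ touches $u$. Thus $\bar u$ and $\bar f$ satisfy the hypothesis of Proposition~\ref{prop:almost}.

\step{2} Choose $\kappa>1$ so close to $1$ that
\[
\|\bar u(\cdot/\kappa)-\bar u\|\le\eta,\qquad|\kappa^{-2s}g(\cdot/\kappa)-g|\le\eta\ \text{ in }B_{3/4}\ \text{ for }g=\bar f\text{ and }g=\I(0,\cdot).
\]
Let $v$ and $\J$ be given by Proposition~\ref{prop:almost} for $\bar u$ and $\bar f$, and set
\[
\tilde v(x):=v(x/\kappa),\qquad\tilde\J(\phi,x):=\kappa^{-2s}\J\big(\phi(\kappa\,\cdot),x/\kappa\big).
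\]
This replaces each pair $(K,c)$ of $\J$ by $\kappa^{-n-2s}K(x/\kappa,y/\kappa)$ and $\kappa^{-2s}c(x/\kappa)$. The bounds \eqref{eq:bounds} are unchanged and the modulus $\omega(\kappa\,\cdot)$ becomes $\omega$, so $\tilde\J\in\II^\omega$.

Let $u^{(\eps)}:=\zeta(\cdot/L)\,\tilde v\in C_c^\infty(\R^n)$, with $L\ge4$ so large that $\|u^{(\eps)}-\tilde v\|\le\eta$. The difference $u^{(\eps)}-\tilde v$ vanishes in $B_2$, so it changes the value of $\tilde\J$ in $B_{3/4}$ by at most $C\eta$. By \eqref{eq:almost},
\[
\|u^{(\eps)}-\bar u\|\le C\eta,\qquad|\tilde\J(u^{(\eps)},\cdot)-f|+|\tilde\J(0,\cdot)-\I(0,\cdot)|\le C\eta\quad\text{in }B_{3/4}.
\]

\step{3} Let $\I_\eps$ be given by Proposition~\ref{prop:smooth} for $\tilde\J$ and the two functions $u^{(\eps)}$ and $0$. Put $f_\eps:=\chi\,\I_\eps(u^{(\eps)},\cdot)\in C_c^\infty(\R^n)$. Then the equation holds in $B_{3/4}$. The convergences and the $L^\infty$ bound follow by letting $\eta=\eta(\eps)\downarrow0$ with $C\eta\le\|u\|$.

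When the kernels of $\I$ do not depend on $x$, every step preserves translation invariance and concavity. This proves (i) and the first case of (ii). For the second case, use Lemma~\ref{lem:comp} below in place of Proposition~\ref{prop:almost}.
\end{proof}

\subsection{Concave operators with kernels depending on $x$}
The only step that can destroy concavity is the supremum over $h'$ in \eqref{eq:J}. Under comparison we can take $r=0$, by the standard method of half-relaxed limits (see \cite[Section 6]{CIL92}).

\begin{lem}\label{lem:comp}
Assume that comparison holds at $u$, and let $\bar u,\bar f$ be as in Step~1 of the last proof. Then \eqref{eq:almost} holds for $\bar u,\bar f$, with some $v\in C^\infty(\R^n)\cap C_0(\R^n)$ and with $\J$ obtained from $\I$ by replacing $K_{ab}$ by $K^\rho_{ab}$, for some arbitrarily small $\rho$.
\end{lem}

\begin{proof}
Let $v_j$ and $\J_j$ be given by Lemma~\ref{lem:fixed} for $\bar u,\bar f$, with $r=0$, $\rho=1/j$, and $Q=j$. By \eqref{eq:a} and symmetry, it suffices to show that $v_j\le\bar u+3\eta$ for large $j$.

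Fix $t\in(0,\frac1{30}]$ such that $\bar u$ varies by at most $\eta$ over distances at most $t$, and let $N:=2M/t^2$. Given $|x_0|\ge5/6$, let $x$ maximize $v_j-N|\cdot-x_0|^2$. Then $|x-x_0|\le t$, so $|x|\ge4/5$, and $\delta v_j(x,y)\le\min\{N|y|^2,2M\}$. Thus $\J_j(v_j,x)-\bar f(x)$ is bounded above independently of $j$ and $x_0$. For large $j$, \eqref{eq:b} forces $(v_j-\bar u)(x)<\eta$, and hence $v_j(x_0)\le v_j(x)\le\bar u(x_0)+2\eta$.

Now let
\[
V(x):=\limsup_{j\to\infty,\ x'\to x}v_j(x'),\qquad W:=u+(V-\bar u-2\eta)_+.
\]
Then $W$ is bounded, upper semicontinuous in $B_1$, and equal to $u$ outside $\overline{B_{5/6}}$. We claim that it is a subsolution in $B_1$. Let $\phi$ touch $W$ from above at $x$. If $W(x)=u(x)$, then $\phi$ touches $u$, and $\I(\phi,x)\ge f(x)$.

Otherwise $x\in\overline{B_{5/6}}$, and $\psi:=\phi-u+\bar u+2\eta$ touches $V$ from above at $x$. Along a subsequence, $v_j-\psi-|\cdot-x|^2$ attains its maximum over a fixed small ball around $x$ at points $x_j\to x$, with $v_j(x_j)\to V(x)>\bar u(x)+2\eta$. By \eqref{eq:b} and \eqref{eq:ell}, for large $j$,
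\[
f(x_j)+\eta\le\J_j(v_j,x_j)\le\J_j(\psi,x_j)+\Mp(v_j-\psi)(x_j).
\]
Here $\J_j(\psi,x_j)=\I(\psi,x_j)+O(j^{2s-2})\to\I(\psi,x)$. In the last term, the region $|y|<t'$ contributes at most $C(t')^{2-2s}$ for small $t'$, since $\delta(v_j-\psi)(x_j,y)\le|y|^2$ there. The region $|y|\ge t'$ contributes at most $o(1)$, by dominated convergence, because $\limsup_jv_j\le\psi$ everywhere and $(v_j-\psi)(x_j)\to0$. Hence $\I(\psi,x)\ge f(x)+\eta$, and \eqref{eq:tail} gives $\I(\phi,x)\ge f(x)$.

By comparison, $W\le u$, that is, $V\le\bar u+2\eta$. Since $\overline{B_{5/6}}$ is compact, $v_j\le\bar u+3\eta$ there for large $j$.
\end{proof}

\begin{rem}\label{rem:conv}
We justify the convergence in Remark~\ref{rem:ops}. By \eqref{eq:dyadic} and \eqref{eq:J},
\[
\|\J(\phi,\cdot)-\I(\phi,\cdot)\|\le C\|\phi\|_{C^2}\big(\rho^{2-2s}+\omega(r)\big).
\]
We may take $\rho,r\to0$ and $\kappa\to1$ as $\eps\downarrow0$, so that $\tilde\J(\phi,\cdot)\to\I(\phi,\cdot)$ uniformly in $B_1$ for each $\phi\in C_c^\infty(\R^n)$. When applying Proposition~\ref{prop:smooth}, include also the first $\lfloor1/\eps\rfloor$ terms of a sequence that is dense in $C_c^\infty(\R^n)$ for the $C^2$ norm. The convergence then holds for each term of the sequence, and by \eqref{eq:ell} for every $\phi\in C_c^\infty(\R^n)$.
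\end{rem}

\end{document}
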